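\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Cyclic Coloring of Embedded Graphs with $\Delta^\star+k^\star$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta^\star$ be the maximum face size of a plane graph and $k^\star$ the maximum number of vertices shared by two of its faces. Borodin, Broersma, Glebov and van den Heuvel conjectured in 2007 that if both parameters are large, then $\Delta^\star+k^\star$ colors suffice to color the vertices so that no color is repeated on a face. We prove the conjecture. Our proof works on every fixed surface and only requires $\Delta^\star$ to be large. We also show that $\Delta^\star+1$ colors suffice when $k^\star$ is at most a small constant fraction of $\Delta^\star$.
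\end{abstract}

\section{Introduction}

Many questions on plane graphs arise by strengthening the constraint in the Four Color Theorem. One of the oldest is due to Ore and Plummer~\cite{ore}. A vertex coloring of a graph $G$ embedded in a surface is \emph{cyclic} if no color appears on two vertices of one face. We write $\chi_c(G)$ for the least number of colors in such a coloring, and $\Delta^\star$ for the largest number of vertices of a face. Borodin's Cyclic Coloring Conjecture~\cite{borodin} predicts that $\chi_c(G)\le\lfloor 3\Delta^\star/2\rfloor$ for plane graphs. Sanders and Zhao~\cite{sanders} proved the bound $\lceil 5\Delta^\star/3\rceil$, and Amini, Esperet and van den Heuvel~\cite{amini} proved the bound $(3/2+o(1))\Delta^\star$ on every fixed surface.

Far fewer colors are needed for $3$-connected plane graphs. Plummer and Toft~\cite{plummer} conjectured that $\Delta^\star+2$ colors are enough for them. A series of papers, which includes the work of Dvo\v r\'ak, Hebdige, Hl\'asek, Kr\'al' and Noel~\cite{dhhkn}, established this for $\Delta^\star\ge 16$. The bound drops to $\Delta^\star+1$ for $\Delta^\star\ge 122$ by a result of Borodin and Woodall~\cite{woodall}, and for $\Delta^\star\ge 60$ by a result of Enomoto, Hor\v n\'ak and Jendrol'~\cite{enomoto}.

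The two settings differ in how much two faces may overlap. Let $k^\star$ be the maximum number of vertices that two distinct faces have in common; for a $3$-connected plane graph, $k^\star=2$. Our main subject is the following conjecture, which connects the two settings.

\begin{conjecture}[Borodin, Broersma, Glebov and van den Heuvel~\cite{bbgh}]
\label{conj}
Every plane graph $G$ with $\Delta^\star$ and $k^\star$ large enough satisfies $\chi_c(G)\le\Delta^\star+k^\star$.
\end{conjecture}

A vertex that lies on exactly two faces can be viewed as an edge joining these faces. From this point of view, the Cyclic Coloring Conjecture corresponds to Shannon's bound on the chromatic index of a multigraph, and Conjecture~\ref{conj} corresponds to Vizing's bound. The conjectured bound is attained: if the three edges joining the triangles of a prism are replaced with paths on $k\ge2$ vertices, then $\Delta^\star=2k$, $k^\star=k$ and $\chi_c=3k$.

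The bound proven in~\cite{bbgh} is $\max\{\Delta^\star+3k^\star+2,\Delta^\star+14,3k^\star+6,18\}$. Jendrol' and Sot\'ak~\cite{jendrol} conjectured that $\Delta^\star+k^\star$ colors suffice for all subdivisions of $3$-connected plane graphs, which would generalize the conjecture of Plummer and Toft. They verified this for several families, e.g., for subdivisions of triangulations.

Our main result implies Conjecture~\ref{conj}, and it implies the conjecture of Jendrol' and Sot\'ak for all but finitely many values of $\Delta^\star$.

\begin{theorem}
\label{thm-main}
For every surface, there exists $\Delta_0$ such that every graph $G$ embedded in the surface with $\Delta^\star\ge\Delta_0$ satisfies $\chi_c(G)\le\Delta^\star+k^\star$.
\end{theorem}

We prove two further results. The first shows that the bound $\Delta^\star+1$ for large faces, which is attained by wheels, depends neither on $3$-connectivity nor on planarity.

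\begin{theorem}
\label{thm-plusone}
For every surface, there exists $D$ such that every graph $G$ embedded in the surface with $\Delta^\star\ge Dk^\star$ satisfies $\chi_c(G)\le\Delta^\star+1$.
\end{theorem}

The second determines $\chi_c$ exactly for the plane graphs that come close to the bound in Conjecture~\ref{conj}. Let $\tau^\star$ be the maximum, over all triples of faces, of the number of vertices lying on at least two faces of the triple (zero if there is no triple). Any two such vertices share a face, so $\chi_c(G)\ge\tau^\star$.

\begin{theorem}
\label{thm-plane}
There exists $C_0$ such that every plane graph $G$ satisfies
\[\chi_c(G)=\tau^\star\qquad\mbox{or}\qquad\chi_c(G)\le\Delta^\star+\tfrac14\min\{\Delta^\star,3k^\star\}+C_0.\]
\end{theorem}

Since $\tau^\star\le\lfloor 3\Delta^\star/2\rfloor$, this also yields the Cyclic Coloring Conjecture for large $\Delta^\star$. The coefficients in Theorem~\ref{thm-plane} cannot be lowered. To see this, replace each edge of the two triangles of a prism with a path of length $2m$, and each of the other three edges with a path of length $m\ge2$. Then $\Delta^\star=6m$, $k^\star=2m+1$ and $\tau^\star=5m+1$, and each color can be used on at most two of the $15m-3$ vertices.

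We do not use discharging or computer assistance. The constants that we obtain are large, however, and our results say nothing new about the open cases $5\le\Delta^\star\le15$ of the conjecture of Plummer and Toft.

Theorem~\ref{thm-plusone} is proven in Section~\ref{sec-small} by coloring the faces one at a time. In Section~\ref{sec-redu}, we show that minimal counterexamples to the other two theorems contain no dense odd set of faces. In the absence of such a set, an auxiliary multigraph can be edge-colored with colors to spare. The rules in Section~\ref{sec-rules} turn this edge-coloring into a partial cyclic coloring, and we show in Section~\ref{sec-analysis} that the spare colors are enough to complete it.

The idea of passing to an edge-coloring of a multigraph comes from Havet, van den Heuvel, McDiarmid and Reed~\cite{havet}, and it was applied to cyclic colorings in~\cite{amini,jendrol}. Lu and Wang~\cite{lu} recently proved Wegner's conjecture on squares of planar graphs for large maximum degree; our Subsection~\ref{sec-triple} is close to their treatment of dense triangles. General sparsity methods were applied to colorings of this kind by Dvo\v r\'ak and Esperet~\cite{esperet}.

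\section{Notation}

It is convenient to work with set systems. A \emph{system} $H$ consists of a finite set of \emph{points} and a finite family of sets of points, called \emph{blocks}; the same set may occur more than once. Two distinct points are \emph{neighbors} if some block contains both. A set of points is \emph{rainbow} if its points have distinct colors. A \emph{coloring} of $H$ assigns colors to the points so that each block is rainbow, and $\chi(H)$ is the least number of colors in a coloring. A \emph{$(\Delta,k)$-system} is a system in which each block has at most $\Delta$ points and any two blocks share at most $k$ points.

The \emph{incidence graph} $I(H)$ is the bipartite graph that joins each block to its points. We refer to its vertices as \emph{nodes}. The system is \emph{planar} if $I(H)$ is planar, and it is \emph{$t$-sparse} if $I(H)$ has no $K_{3,t}$ minor. In a $t$-sparse system, any three blocks share fewer than $t$ points.

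The vertices and faces of a graph embedded in a surface of Euler genus $\gamma$ form a $(\Delta^\star,k^\star)$-system, whose colorings are the cyclic colorings of the graph. Its incidence graph embeds in the same surface, so the system is $(2\gamma+3)$-sparse by Euler's formula. We fix an integer $t\ge3$ for the rest of the paper, and we take $t=3$ for planar systems.

An \emph{odd set} is a set $S$ of blocks such that $|S|$ is odd and at least three. Let $e(S)$ be the number of points contained in at least two blocks of $S$. The \emph{density} of $S$ is $2e(S)/(|S|-1)$, and $\Gamma(H)$ is the maximum density of an odd set (zero if there is none). We use the following theorem, which was conjectured by Goldberg and Seymour.

\begin{proposition}[Chen, Jing and Zang~\cite{chen}]
\label{prop-gs}
Let $K$ be an integer and let $M$ be a loopless multigraph with maximum degree less than $K$. If, for every odd $n\ge3$, any $n$ vertices of $M$ span at most $K(n-1)/2$ edges, then $M$ has a proper edge-coloring with $K$ colors.
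\end{proposition}

Given a linear order of the nodes, let $W(v)$ be the set of all nodes $u$ such that some walk of length at most six from $v$ to $u$ has $u$ as its smallest node. In particular, $v\in W(v)$. These sets define the weak coloring numbers of Kierstead and Yang~\cite{kierstead}. A graph with no $K_{3,t}$ minor has no $K_{t+3}$ minor, so the bounds of~\cite{heuvel} give the following.

\begin{proposition}[van den Heuvel et al.~\cite{heuvel}]
\label{prop-order}
There is an integer $c$, depending only on $t$, such that every graph with no $K_{3,t}$ minor has a linear order of its vertices with $|W(v)|\le c$ for all $v$.
\end{proposition}

We assume that $c\ge t$, and we always order the nodes of a $t$-sparse system as in Proposition~\ref{prop-order}. Finally, we set
\[D=64c^3\qquad\mbox{and}\qquad C=7c^{10}.\]

\section{Systems with small intersections}
\label{sec-small}

In this section, we prove Theorem~\ref{thm-plusone}. The following lemma is the reason why one extra color is enough.

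\begin{lemma}
\label{lm-common}
Let $f$ be a block of a $t$-sparse $(\Delta,k)$-system. Two distinct points $z$ and $z'$ outside $f$ have at most $2ck$ common neighbors in $f$.
\end{lemma}

\begin{proof}
Suppose that they have more. For $i=1,\ldots,t$, choose a common neighbor $x_i\in f$ that lies in none of the blocks $g_j$ and $g'_j$ with $j<i$, and then choose blocks $g_i\supseteq\{x_i,z\}$ and $g'_i\supseteq\{x_i,z'\}$, possibly equal. This can be done since each chosen block differs from $f$ and so contains at most $k$ points of $f$. The sets $\{x_i,g_i,g'_i\}$ are disjoint, they induce connected subgraphs of the incidence graph, and each is adjacent to $f$, $z$ and $z'$. This gives a $K_{3,t}$ minor.
\end{proof}

\begin{lemma}
\label{lm-small}
If $k\ge1$ and $\Delta\ge Dk$, then every $t$-sparse $(\Delta,k)$-system has a coloring with $\Delta+1$ colors.
\end{lemma}

\begin{proof}
Let $m=\Delta/(4c)$. A point $x$ is \emph{close} to a block $f$ if
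\begin{itemize}
\item $x\in f$, or
\item $x$ has more than $m$ neighbors in $f$, and $f$ is the smallest node of some path of length three from $x$ to $f$.
\end{itemize}
Fewer than $8c$ points outside $f$ are close to $f$. Indeed, by Lemma~\ref{lm-common}, any $8c$ such points would together have more than
$8cm-\binom{8c}{2}\cdot2ck\ge2\Delta-64c^3k\ge\Delta$
neighbors in $f$.

The \emph{anchor} $a(x)$ of a point $x$ is the smallest node among $x$ and the blocks to which $x$ is close. Note that $a(x)\le g$ for every block $g$ containing $x$, and that $a(x)$ is the smallest node of a path of length at most three from $x$ to $a(x)$.

We claim that each point $x$ has at most $c(m+8c)$ neighbors $z$ with $a(z)<a(x)$. Let $g$ be a block containing $x$ and $z$, and let $h=a(z)$. The walk $x,g,z,\ldots,h$ shows that $h\in W(x)$, so there are at most $c$ choices of $h$. If $h$ is a point, then $z=h$. If $h$ is a block, then there are fewer than $8c$ choices of $z$ outside $h$. If some choice of $z$ lies in $h$, then $h$ is the smallest node of the path $x,g,z,h$. As $x$ is not close to $h$, it then has at most $m$ neighbors in $h$. This proves the claim.

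We process the nodes in increasing order, and at each node we color the points anchored at it. Note that $c(m+8c)+8c\le\Delta/2$. If the node is a point, at most one point is to be colored, and we color it greedily. Suppose that the node is a block $f$. We first greedily give distinct colors to the points outside $f$ that are anchored at $f$. Let $X$ be the set of the points of $f$ anchored at $f$. A color is \emph{available} for $x\in X$ if it is used on no neighbor of $x$. We verify Hall's condition for assigning distinct available colors to the points of $X$.

Each point of $X$ has more than $\Delta/2$ available colors, so it is enough to consider sets $Y\subseteq X$ with $|Y|>\Delta/2$. At least $|X|+1$ colors do not appear on $f$. If Hall's condition fails for $Y$, then two of these colors, say $\alpha$ and $\beta$, are available for no point of $Y$.

Let $z$ be a colored point that shares a block $g$ with some $x\in Y$. Since $a(z)\le f=a(x)$, the walk $f,x,g,z,\ldots,a(z)$ shows that $a(z)\in W(f)$. The procedure uses each color at most twice on the points with a given anchor. Hence, at most $2c$ points colored $\alpha$ and at most $2c$ points colored $\beta$ have a neighbor in $Y$. None of these points lies in $f$, and each point of $Y$ has a neighbor of both colors. So some two of them have at least $|Y|/(4c^2)>2ck$ common neighbors in $f$, contrary to Lemma~\ref{lm-common}.
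\end{proof}

If $k^\star=0$, then $\chi_c(G)=\Delta^\star$. Hence, Lemma~\ref{lm-small} implies Theorem~\ref{thm-plusone}.

\section{Reducible configurations}
\label{sec-redu}

In this section, we exclude two kinds of dense odd sets from minimal counterexamples. Both reductions have the same form, which resembles the usual reduction of a short separating cycle.

Let $S$ be an odd set of a system $H$ and let $U$ be the union of its blocks. A \emph{piece} is a component of $I(H)-S-U$. The \emph{boundary} $\partial Q$ of a piece $Q$ is the set of the points of $U$ that lie in a block of $Q$. Let $H_Q$ be the system formed by the points and blocks of $Q$, the points of $\partial Q$, and one new block equal to $\partial Q$. It has fewer blocks than $H$. If any two blocks of $S$ share a point outside $\partial Q$, then $I(H_Q)$ is a minor of $I(H)$: contract $S$ together with such points to a single node.

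An assignment of colors to $U$ is \emph{good} if all blocks of $S$ and all boundaries of pieces are rainbow. Suppose that $U$ has a good assignment with $K$ colors and that $\chi(H_Q)\le K$ for every piece $Q$. We can then permute the colors in each $H_Q$ to agree with the assignment on $\partial Q$, and it follows that $\chi(H)\le K$.

\subsection{Configurations CLUSTER}

A CLUSTER in a $(\Delta,k)$-system is an odd set of density more than $\Delta+k-C$. We define the following constants, which depend only on $t$:
\[N=2D,\qquad L=NC+tN^3(C+2),\qquad k_0=N^2C+2L.\]

\begin{lemma}
\label{lm-cluster}
Let $k\ge k_0$ and $\Delta\le Dk$. If $H$ has the fewest blocks among the $t$-sparse $(\Delta,k)$-systems that have no coloring with $\Delta+k$ colors, then $H$ contains no CLUSTER.
\end{lemma}

\begin{proof}
Let $K=\Delta+k$, and suppose that $S$ is a CLUSTER with $n$ blocks. For $x\in U$, let $d(x)$ be the number of blocks of $S$ containing $x$. The \emph{weight} of $x$ is $d(x)$ if $d(x)\ge2$, and zero otherwise. Let $w$ be the total weight of $U$. The weight of $x$ is at most $d(x)$ and at most $d(x)(d(x)-1)$, so
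\begin{equation}
\label{eq-weight}
(n-1)(K-C)<2e(S)\le w\le\min\{n\Delta,\,n(n-1)k\}.
\end{equation}
Averaging the two upper bounds with the coefficients $(n-1)/n$ and $1/n$ gives
\begin{equation}
\label{eq-exact}
w\le(n-1)K.
\end{equation}
It also follows from \eqref{eq-weight} that
\begin{equation}
\label{eq-delta}
(n-1)(k-C)<\Delta<(n-1)k+C.
\end{equation}
As $k\ge2C$, we get $n\le N$ and $k<\Delta$. By \eqref{eq-weight} and \eqref{eq-delta}, the number of points with $d(x)=1$ is at most $n\Delta-w<nC$, and
\[\sum_{\{f,g\}\subseteq S}\bigl(k-|f\cap g|\bigr)\le\binom n2k-e(S)<\binom n2C.\]
In particular, any two blocks of $S$ share more than $k-N^2C\ge2L$ points.

The \emph{bundle} of two blocks $f,g\in S$ is the set of the points $x\in f\cap g$ with $d(x)=2$. Two points are \emph{linked} if both lie in the boundary of one piece. A point of a bundle is \emph{free} if it is linked to no point outside this bundle. All other points of $U$ are \emph{special}.

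We first count the special points. Let $B$ be the bundle of $f$ and $g$, and let $I'=I(H)-\{f,g\}-B$. Each component of $I'$ is adjacent to fewer than $t$ points of $B$, since it would otherwise form a $K_{3,t}$ minor with $f$ and $g$. If $x\in B$ is linked to $y\in U\setminus B$, then $x$ is adjacent to the component of $I'$ containing $y$. Every such $y$ has $d(y)=1$ or lies in a block of $S\setminus\{f,g\}$, so there are at most $nC+n$ such components. Hence, $B$ contains at most $tn(C+1)$ special points. There are at most $n^2$ bundles, at most $nC$ points with $d(x)=1$ and at most $tn^3$ points with $d(x)\ge3$. The number $\ell$ of special points is therefore at most $L$, and every bundle has more than $L$ free points.

A boundary that contains a free point lies inside one bundle, and so it has fewer than $t$ points. Any other boundary consists of special points. Thus, $|\partial Q|\le L\le k<\Delta$ for every piece $Q$. It follows that $H_Q$ is a $(\Delta,k)$-system and that $I(H_Q)$ is a minor of $I(H)$. By the minimality of $H$, we have $\chi(H_Q)\le K$.

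It remains to find a good assignment. Give the special points $\ell$ distinct colors. For each special point $x$, group the blocks of $S$ that do not contain $x$ into $\lfloor(n-d(x))/2\rfloor$ disjoint pairs, and give the color of $x$ to one uncolored free point in the bundle of each pair. Each of the $\ell$ color classes has weight at least $n-1$; when $d(x)=1$, this holds because $n$ is odd.

The uncolored points of $U$ lie in bundles, so they form the edges of a multigraph $M$ with vertex set $S$. Its maximum degree is at most $\Delta<K-\ell$. By \eqref{eq-exact}, it has at most $(K-\ell)(n-1)/2$ edges. For odd $n'$ with $3\le n'\le n-2$, any $n'$ vertices span at most $n'k(n'-1)/2$ edges, and
\[n'k\le(n-2)k\le(n-1)(k-C)<\Delta<K-\ell.\]
By Proposition~\ref{prop-gs}, we can color the edges of $M$ with the remaining $K-\ell$ colors. All blocks of $S$ are now rainbow. Two linked points are both special or lie in the same bundle, so the boundaries are rainbow, too. Hence, $\chi(H)\le K$, which is a contradiction.
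\end{proof}

\subsection{Configurations TRIPLE}
\label{sec-triple}

Let $R$ be a real number and $K\ge R$ an integer. A planar system is \emph{$(R,K)$-bounded} if each block has at most $R$ points, each odd set of at least five blocks has density at most $R$, and each set $S$ of three blocks has $e(S)\le K$. A TRIPLE in such a system is a set $S$ of three blocks with $e(S)>R+6$.

\begin{lemma}
\label{lm-triple}
If $H$ has the fewest blocks among the $(R,K)$-bounded planar systems that have no coloring with $K$ colors, then $H$ contains no TRIPLE.
\end{lemma}

\begin{proof}
Suppose that $S=\{f_1,f_2,f_3\}$ is a TRIPLE. Let $T$ be the set of the points contained in at least two of its blocks, and let $P_i=f_i\setminus T$ and $B_i=T\setminus f_i$. The six sets $P_i$ and $B_i$ are pairwise disjoint. Since $|P_i|+|T|-|B_i|=|f_i|\le R$, we have $|B_i|>|P_i|+6$.

Fix a plane drawing of $I(H)$, and let $J$ be the subgraph induced by $S\cup T$. The graph $J$ is $2$-connected, so each of its faces is bounded by a cycle of length four or six. At most two faces have length six, since we could otherwise draw $K_{3,3}$ in the plane. Call the at most six points on these faces \emph{special}. Color the points of $T$ with distinct colors, which is possible as $|T|\le K$. Then color each $P_i$ with distinct colors taken from non-special points of $B_i$. The blocks of $S$ are rainbow.

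A piece $Q$ and the points of $\partial Q\setminus T$ lie in a single face of $J$. The points of $\partial Q\cap T$ lie on the boundary of this face, so there are at most three of them. If the face has length six, then these points are special. If it has length four and is incident with, say, $f_1$ and $f_2$, then $\partial Q\subseteq(f_1\cap f_2)\cup P_1\cup P_2$. In both cases, $\partial Q$ is rainbow. So the assignment is good.

Each $B_i$ has a point outside $\partial Q$, and hence $H_Q$ is planar. Its new block has at most $3+3R-2|T|\le R$ points. Let $S'$ be an odd set of $H_Q$ that contains the new block, and let $S''$ be obtained from $S'$ by replacing this block with $f_1$, $f_2$ and $f_3$. Then $|S''|=|S'|+2\ge5$ and $e(S'')\ge e(S')+|T|-3$, so
\[e(S')\le R(|S'|+1)/2-|T|+3<R(|S'|-1)/2.\]
The other odd sets of $H_Q$ have the same density as in $H$. Thus, $H_Q$ is $(R,K)$-bounded, and $\chi(H_Q)\le K$ by the minimality of $H$. We conclude that $\chi(H)\le K$, which is a contradiction.
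\end{proof}

\section{Coloring rules}
\label{sec-rules}

In this section, we describe how to color a $t$-sparse system $H$ whose blocks have at most $\Delta$ points. We first define a provisional coloring, which ignores a bounded number of incidences at each block, and we then correct it.

\subsection{Provisional colors}

A point is \emph{early} if it precedes all blocks that contain it. If $x$ is not early, then its \emph{owner} is the smallest block containing it, and its \emph{partner} is the second smallest one, if there is any. The owner precedes $x$. A point of a block $g$ is a \emph{guest} of $g$ if $g$ is neither its owner nor its partner. Let $X(f)$ be the set of the points with owner $f$, and let $X(f,g)$ consist of those with partner $g$. We need two observations.

\begin{itemize}
\item[(O1)] Each block $g$ has at most $c^3$ guests. The guests that precede $g$ belong to $W(g)$. Any other guest has its owner and its partner in $W(g)$, and these two blocks share fewer than $t$ points with $g$. So there are at most $c+t\binom c2\le c^3$ guests.
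\item[(O2)] If $x\in g$ is not a guest of $g$, then its owner $f$ belongs to $W(g)$. This is witnessed by the walk $g,x,f$.
\end{itemize}

Consider the multigraph whose vertices are the blocks and in which each point with a partner is an edge joining its owner and its partner. By Proposition~\ref{prop-gs}, it has a proper edge-coloring with $\max\{\Delta+1,\lceil\Gamma(H)\rceil\}$ colors. Extend this coloring greedily to the points that have an owner but no partner. We obtain a \emph{provisional color} $\varphi(x)$ for each point $x$ that is not early. In each block, the points that are not its guests have distinct provisional colors.

\subsection{Final colors}

We start with all points uncolored. There is one \emph{stage} for each block, and the stages follow the order of the blocks. A color is \emph{present} on a block $g$ if a point of $g$ has this color from an already completed stage. In the stage of $f$, a color is \emph{blocked} for $x\in X(f)$ if it is present on a block other than $f$ that contains $x$.

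To \emph{match} a set $Y\subseteq X(f)$ with a set $A$ of colors means the following. As long as possible, we choose an uncolored point of $Y$ and a color of $A$ that is not blocked for it and has not been used in this stage, and we give this color to the point. The stage of $f$ consists of three steps.

\begin{itemize}
\item[(R1)] For each block $g$, match $X(f,g)$ with $\varphi(X(f,g))$.
\item[(R2)] Match the uncolored points of $X(f)$ with the colors of $\varphi(X(f))$ not used in (R1).
\item[(R3)] Uncolor each point of $X(f)$ whose color is present on $f$.
\end{itemize}

The colors used in one stage are distinct. A point that stays colored also differs in color from all its neighbors colored in earlier stages. So the rules never leave two neighbors with the same color.

\section{Analysis of the final coloring}
\label{sec-analysis}

In this section, we show that the rules leave only a bounded number of uncolored points in each block, and we derive Theorems~\ref{thm-main} and~\ref{thm-plane}.

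\subsection{Number of uncolored points}

When a matching step ends, each unused color is blocked for each uncolored point. The next lemma limits the size of such an obstruction.

\begin{lemma}
\label{lm-block}
Consider the stage of $f$. Let $Y\subseteq X(f)$, let $A$ be a set of colors, and let $\mathcal G$ be a set of blocks other than $f$, each containing at most $b$ points of $Y$. Suppose that, for all $x\in Y$ and $\alpha\in A$, the color $\alpha$ is present on a block of $\mathcal G$ that contains $x$. Then $\min\{|Y|,|A|\}\le c^2(b+2)$.
\end{lemma}

\begin{proof}
We may assume that $|Y|=|A|=s$. Let $Z$ be the set of the points that have a color of $A$ from an earlier stage and share a block of $\mathcal G$ with a point of $Y$. Suppose that $z\in Z$ shares a block $g$ with $x\in Y$, and let $f'$ be the owner of $z$. Then $f'$ is the smallest node of the walk $f,x,g,z,f'$, and so $f'\in W(f)$. Each color appears at most once on $f'$, which implies that $|Z|\le cs$.

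At least $s^2$ pairs $(x,z)\in Y\times Z$ share a block $g\in\mathcal G$. If $g$ is the smallest of $x$, $g$ and $z$, then $g\in W(z)$; there are at most $cb|Z|$ such pairs. Otherwise, $x\in W(z)$ or $z\in W(x)$; there are at most $c|Z|+cs$ such pairs. Hence, $s^2\le c^2(b+2)s$.
\end{proof}

Changing the color of one point can force changes in later stages, and we need to control this effect. At a moment between two stages, call a color \emph{contested} at a block $g$ if it is present on $g$ and it equals $\varphi(x)$ for some $x\in g$ that is not a guest of $g$ and whose owner has not had its stage yet.

\begin{lemma}
\label{lm-contested}
Until the stage of $g$ begins, at most $3c^6$ colors are contested at $g$. Moreover, (R1) leaves at most $3c^6+2c^5$ points of each set $X(f,g)$ uncolored.
\end{lemma}

\begin{proof}
Consider the stage of a block $f<g$. Let $p$ be the number of colors of $\varphi(X(f,g))$ that are present on $g$. These $p$ colors are contested at $g$ before the stage. No color of $\varphi(X(f,g))$ is contested at $g$ after the stage, since the points of $g$ that are not its guests have distinct provisional colors.

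Let $Y$ be the set of the points of $X(f,g)$ that (R1) leaves uncolored. Exactly $|Y|$ colors of $\varphi(X(f,g))$ are unused, and each is blocked for all points of $Y$. At least $|Y|-p$ of them are not present on $g$. By (O1), a block other than $f$ and $g$ contains at most $c^3$ points of $Y$. Lemma~\ref{lm-block} now gives
\begin{equation}
\label{eq-left}
|Y|\le p+c^2(c^3+2)\le p+2c^5.
\end{equation}

A color can become contested at $g$ in this stage only if it is given to a point of $Y$ or to a guest of $g$. So the number of contested colors grows by at most $|Y|-p$ plus the number of guests of $g$ in $X(f)$. By (O2), the set $X(f,g)$ is non-empty for at most $c$ blocks $f$. The total growth is therefore at most $2c^6+c^3\le3c^6$. This proves the first statement. In particular, $p\le3c^6$, and the second statement follows from \eqref{eq-left}.
\end{proof}

\begin{lemma}
\label{lm-final}
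If $H$ is a $t$-sparse system whose blocks have at most $\Delta$ points, then $\chi(H)\le\max\{\Delta,\Gamma(H)\}+C$.
\end{lemma}

\begin{proof}
Apply the rules from Section~\ref{sec-rules}, which use at most $\max\{\Delta,\Gamma(H)\}+1$ colors, and consider the stage of $f$. By (O1) and Lemma~\ref{lm-contested}, each block other than $f$ contains at most $c^3+3c^6+2c^5\le4c^6-2$ uncolored points of $X(f)$ after (R1). After (R2), the number of uncolored points of $X(f)$ equals the number of unused colors of $\varphi(X(f))$, so it is at most $4c^8$ by Lemma~\ref{lm-block}. Each color removed by (R3) was contested at $f$ when the stage began. Hence, at most $4c^8+3c^6\le5c^8$ points of $X(f)$ stay uncolored.

By (O1) and (O2), each block contains at most $c^3+5c^9\le6c^9$ uncolored points at the end, including the early points. We color the uncolored points greedily in increasing order, using new colors. Let $z<x$ be two such points in a common block $g$. If $g<x$, then $g\in W(x)$, and otherwise $z\in W(x)$. So each $x$ has at most $6c^{10}+c$ such neighbors $z$, and $C-1$ new colors suffice.
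\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Delta_0=Dk_0$. It is enough to show that if $\Delta\ge\Delta_0$ and $k\ge1$, then every $t$-sparse $(\Delta,k)$-system has a coloring with $\Delta+k$ colors. If $\Delta\ge Dk$, this follows from Lemma~\ref{lm-small}. Otherwise, $k>k_0$. By Lemma~\ref{lm-cluster}, a counterexample $H$ with the fewest blocks has $\Gamma(H)\le\Delta+k-C$. Since $k\ge C$, Lemma~\ref{lm-final} gives $\chi(H)\le\Delta+k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plane}]
Let $R=\Delta^\star+\frac14\min\{\Delta^\star,3k^\star\}$ and $K=\max\{\tau^\star,\lceil R\rceil+C+6\}$. Every $(R,K)$-bounded planar system has a coloring with $K$ colors. Indeed, a counterexample $H$ with the fewest blocks has $\Gamma(H)\le R+6$ by Lemma~\ref{lm-triple}, and then $\chi(H)\le K$ by Lemma~\ref{lm-final}. The theorem follows with $C_0=C+7$ once we show that the system of the faces of $G$ is $(R,K)$-bounded.

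Let $S$ be an odd set of $n\ge5$ faces with density $\rho$. For each vertex counted by $e(S)$, join two faces of $S$ that contain it by an edge. This gives a planar multigraph with $e(S)$ edges, degrees at most $\Delta^\star$ and edge multiplicities at most $k^\star$. The bound on the degrees gives $\rho\le n\Delta^\star/(n-1)\le5\Delta^\star/4$. If $n\ge7$, then
\[\rho-\Delta^\star\le\frac{\rho}{n}\le\frac{2(3n-6)k^\star}{n(n-1)}\le\frac57k^\star.\]
If $n=5$, then some two vertices of the multigraph are non-adjacent, and each of them has degree at most $\min\{\Delta^\star,3k^\star\}$. Hence, $4\rho=2e(S)\le4\Delta^\star+3k^\star$. In both cases, $\rho\le R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amini} O.~Amini, L.~Esperet, J.~van den Heuvel: A unified approach to distance-two colouring of graphs on surfaces, Combinatorica 33 (2013), 253--296.

\bibitem{borodin} O.~V.~Borodin: Solution of the Ringel problem on vertex-face coloring of planar graphs and coloring of 1-planar graphs (in Russian), Metody Diskret. Analiz. 41 (1984), 12--26.

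\bibitem{bbgh} O.~V.~Borodin, H.~J.~Broersma, A.~Glebov, J.~van den Heuvel: A new upper bound on the cyclic chromatic number, J. Graph Theory 54 (2007), 58--72.

\bibitem{woodall} O.~V.~Borodin, D.~R.~Woodall: Cyclic colorings of 3-polytopes with large maximum face size, SIAM J. Discrete Math. 15 (2002), 143--154.

\bibitem{chen} G.~Chen, G.~Jing, W.~Zang: Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs, J. Comb. Optim. 50 (2025), article 23.

\bibitem{esperet} Z.~Dvo\v r\'ak, L.~Esperet: Distance-two coloring of sparse graphs, European J. Combin. 36 (2014), 406--415.

\bibitem{dhhkn} Z.~Dvo\v r\'ak, M.~Hebdige, F.~Hl\'asek, D.~Kr\'al', J.~A.~Noel: Cyclic coloring of plane graphs with maximum face size 16 and 17, arXiv:1603.06722.

\bibitem{enomoto} H.~Enomoto, M.~Hor\v n\'ak, S.~Jendrol': Cyclic chromatic number of 3-connected plane graphs, SIAM J. Discrete Math. 14 (2001), 121--137.

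\bibitem{havet} F.~Havet, J.~van den Heuvel, C.~McDiarmid, B.~Reed: List colouring squares of planar graphs, arXiv:0807.3233.

\bibitem{heuvel} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, S.~Siebertz: On the generalised colouring numbers of graphs that exclude a fixed minor, European J. Combin. 66 (2017), 129--144.

\bibitem{jendrol} S.~Jendrol', R.~Sot\'ak: On the cyclic coloring conjecture, arXiv:2009.10436.

\bibitem{kierstead} H.~A.~Kierstead, D.~Yang: Orderings on graphs and game coloring number, Order 20 (2003), 255--264.

\bibitem{lu} Y.~Lu, G.~Wang: A proof of Wegner's conjecture for sufficiently large maximum degree, arXiv:2612.15150.

\bibitem{ore} O.~Ore, M.~D.~Plummer: Cyclic coloration of plane graphs, in: Recent Progress in Combinatorics, Academic Press, 1969, 287--293.

\bibitem{plummer} M.~D.~Plummer, B.~Toft: Cyclic coloration of 3-polytopes, J. Graph Theory 11 (1987), 507--515.

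\bibitem{sanders} D.~P.~Sanders, Y.~Zhao: A new bound on the cyclic chromatic number, J. Combin. Theory Ser. B 83 (2001), 102--111.

\end{thebibliography}

\end{document}
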